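\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{bm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\labs}[1]{\lvert#1\rvert}
\newcommand{\Split}{\mathrm{Split}}
\newcommand{\acrit}{\alpha_{\mathrm{crit}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmAlph}{Theorem}
\renewcommand{\thethmAlph}{\Alph{thmAlph}}
\newtheorem{corAlph}[thmAlph]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\title{A Density Increment Proof for Product Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fish and Skinner recently extended a theorem of Furstenberg and Weiss to
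products of $d$ trees, each $b$-ary and of height $n$. They showed that if
\[\alpha>d-1+\log_b(b-1)\]
and $n$ is large, then the ancestors of any $b^{\alpha n}$ leaves contain an
arithmetic replica of the $b^d$-ary tree of any prescribed height.

We give a short proof of this theorem for all $b$ and $d$. We move the leaf
set towards the root, one coordinate at a time. In each block of levels we
either reach a large set of splitting vertices or greatly increase the
density. As the density cannot exceed $1$, the first outcome occurs in a
positive proportion of the blocks, and one application of Szemer\'edi's
theorem completes the proof. No other result is assumed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The Ramsey theory considered here grows out of the following theorem, which
is the only result that our proof takes from the literature.

\begin{thm}[Szemer\'edi 1975 \cite{Sz}]\label{Th: Sz}
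Given $k\geq1$ and $\delta>0$, if $L$ is sufficiently large, then any set of
at least $\delta L$ integers from $\{0,\ldots,L-1\}$ contains a $k$-term
arithmetic progression with positive common difference.
\end{thm}

Furstenberg and Weiss \cite{FW} found versions of Theorem~\ref{Th: Sz} in
which the progression is replaced by an \emph{arithmetic replica} of a binary
tree. This is a copy of the tree that respects its branching and whose
generations occupy equally spaced levels; see Definition~\ref{Def: replica}.
One version concerns dense sets of vertices, and another concerns the
ancestors of a large set of leaves.

\begin{thm}[Furstenberg--Weiss 2003 \cite{FW}]\label{Th: FW}
Fix $k\geq1$ and $\alpha>0$, and let $n$ be sufficiently large. If $A$
consists of at least $2^{\alpha n}$ leaves of the binary tree of height $n$,
then the ancestors of $A$ contain an arithmetic replica of the binary tree of
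height $k$.
\end{thm}

The methods of \cite{FW} are ergodic. Pach, Solymosi and Tardos \cite{PST}
gave a combinatorial treatment, in which they find a replica of height linear
in $n$ and then apply Theorem~\ref{Th: Sz} to its set of levels. Dense subsets
of products of trees were studied by Bulinski and Fish \cite{BF}. Fish and
Skinner \cite{FS} then extended Theorem~\ref{Th: FW} to products and
determined the critical exponent. Our aim is to give a simpler proof of their
theorem.

\subsection{Dyadic rectangles}
The idea is easiest to see for a product of two binary trees, whose vertices
are the dyadic rectangles in $[0,1)^2$. A leaf set $A$ is then a family of
squares of side $2^{-n}$, and a rectangle \emph{splits} if each of its four
quadrants contains a member of $A$. A replica is a nested system of such
rectangles, so we want to find splittings at many scales.

A family $X$ of dyadic rectangles of a single shape can be coarsened
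horizontally in two ways. Among the dyadic rectangles of the same height and
twice the width, let $PX$ consist of those that meet $X$, and let $FX$ consist
of those that $X$ fills. Then
\[\mathrm{area}(X)=\tfrac12\,\mathrm{area}(PX)+\tfrac12\,\mathrm{area}(FX).\]
Thus either $FX$ keeps a fair share of the area, or $PX$ nearly doubles it. We
apply $P$ until $F$ becomes affordable, apply $F$ once, and then do the same
vertically. Every rectangle that remains splits, and we start again with the
remaining family.

If $\labs{A}\geq2^{\alpha n}$, then the initial area is at least
$2^{-(2-\alpha)n}$, which leaves room for only $(2-\alpha)n$ doublings. When
$\alpha>1$ this falls short of the $n$ available scales by a positive
proportion, and so $F$ must be used at a positive proportion of the scales.
The same reasoning works for any base and any number of trees.

\subsection{The general case}
Fix integers $b\geq2$ and $d\geq1$, and put $\Lambda_b:=\{0,\ldots,b-1\}$. Let
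$T_n^{(b)}$ be the tree of words over $\Lambda_b$ of length at most $n$. For
$\mathbf n=(n_1,\ldots,n_d)$ let
\[\Gamma_{\mathbf n}^{(b)}:=T_{n_1}^{(b)}\times\cdots\times T_{n_d}^{(b)}.\]
The \emph{level} of a vertex $\mathbf u=(u_1,\ldots,u_d)$ is its vector of
word lengths $(\labs{u_1},\ldots,\labs{u_d})$. The vertices at level
$\mathbf n$ form the set of \emph{leaves} $\partial\Gamma_{\mathbf n}^{(b)}$.
If each $u_j$ is a prefix of $v_j$, possibly equal to it, then $\mathbf u$ is
an \emph{ancestor} of $\mathbf v$ and $\mathbf v$ is a \emph{descendant} of
$\mathbf u$. For any set $X$ of vertices, $\Gamma_X$ denotes the set of all
ancestors of members of $X$. The \emph{diagonal children} of $\mathbf u$ are
the $b^d$ tuples
\[\mathbf u\bm\epsilon:=(u_1\epsilon_1,\ldots,u_d\epsilon_d),
\qquad\bm\epsilon\in\Lambda_b^d.\]

\begin{defn}[Replicas \cite{FW,FS}]\label{Def: replica}
A \emph{replica} of $T_k^{(b^d)}$ is the image of a map
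$\phi:T_k^{(b^d)}\to\Gamma_{\mathbf n}^{(b)}$ with the following properties.
\begin{enumerate}[(i)]
\item For $0\leq r\leq k$, all words of length $r$ are sent to one level
$\mathbf i_r$.
\item The $b^d$ children of each non-leaf $z$ are sent to descendants of
$b^d$ different diagonal children of $\phi(z)$.
\end{enumerate}
The sequence $\mathbf i_0,\ldots,\mathbf i_k$ is its \emph{signature}. The
replica is \emph{arithmetic} if $\mathbf i_r=\mathbf i_0+r\mathbf c$ for some
$\mathbf c\in\Z_{\geq1}^d$ and all $r$.
\end{defn}

Write $\acrit:=d-1+\log_b(b-1)$ and $\mathbf 1:=(1,\ldots,1)$. We prove the
main theorem of \cite{FS} in its strongest form, \cite[Theorem 6.5]{FS}, which
also prescribes the direction of the signature.

\begin{thmAlph}[Fish--Skinner 2026 \cite{FS}]\label{Th: main}
Given $b\geq2$, $d,k\geq1$ and $\alpha>\acrit$, the following holds for all
$n\geq N(b,d,k,\alpha)$. If $A\subset\partial\Gamma_{n\mathbf 1}^{(b)}$ has at
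least $b^{\alpha n}$ elements, then $\Gamma_A$ contains an arithmetic replica
of $T_k^{(b^d)}$ whose signature has common difference $Q\mathbf 1$ for some
integer $Q\geq1$.
\end{thmAlph}

The case $b=2$, $d=1$ is Theorem~\ref{Th: FW}. The exponent cannot be lowered,
and the appeal to Szemer\'edi's theorem cannot be avoided, since
Theorem~\ref{Th: main} implies it. Both points are explained in
Remark~\ref{Rem: sharp}.

Reading words as base $b$ expansions identifies vertices with $b$-adic boxes
in $[0,1)^d$, and this gives the geometric form of the theorem.

\begin{corAlph}[Fish--Skinner 2026 \cite{FS}]\label{Cor: dim}
If the upper Minkowski dimension of $E\subset[0,1)^d$ exceeds $\acrit$, then
for each $k\geq 1$ there is an arithmetic replica of $T_k^{(b^d)}$ all of
whose boxes meet $E$.
\end{corAlph}

The proof in \cite{FS}, the only previous one that we know of, has four
stages. First, a signature-counting inequality, an entropy estimate and
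Szemer\'edi's theorem give a version of Theorem~\ref{Th: FW} for trees of high
arity. Second, this is applied to an auxiliary tree that encodes blocks of
levels of the product. Third, a weighted splitting inequality converts high
arity into splittings, whose positions within a block vary from vertex to
vertex. Fourth, these positions are aligned by a colouring theorem for trees,
which rests on \cite{PST} and on Szemer\'edi's theorem again.

We replace the first three stages by the elementary Lemmas~\ref{Lem: one}
and~\ref{Lem: block}. Since the set that we carry always lies in a single
level, the fourth stage reduces to the pigeonhole principle. We do not reprove
the exact splitting inequality of \cite{FS}, or the separate theorem on dense
sets of vertices in that paper.

Several ideas are borrowed. Grouping levels into blocks comes from \cite{FS},
where the idea of treating the splitting vertices at one level as a new leaf
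set also appears as motivation. The splitting inequality there is likewise
proved one coordinate at a time, and our inequality~\eqref{eq: one step} is
the count of children in \cite[Lemma 6.3]{FS}. The operations $P$ and $F$ are
familiar from the inductive proof of the Sauer--Shelah lemma \cite{Sa,Sh} and
from order shattering \cite{ARS}. Applying Szemer\'edi's theorem to a set of
levels follows \cite{PST}, and density increment arguments go back to Roth
\cite{Ro}. What we add is the use of a density increment to choose between $P$
and $F$, which produces the splittings and synchronises their levels at the
same time.

\section{Parents in one coordinate}
This section makes precise the choice between $P$ and $F$. A \emph{set at
level $\mathbf m$} is a set $X$ of vertices that all have level $\mathbf m$.
Its \emph{density} is the proportion of that level that it occupies,
\[\rho(X):=\frac{\labs X}{b^{m_1+\cdots+m_d}}\leq1.\]
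Throughout, we put
\[\theta:=1-\frac1b.\]

\begin{defn}[Parents and full parents]
The \emph{$j$-children} of a vertex are obtained by appending one letter to
its $j$th coordinate. For a set $X$ at level $\mathbf m$ with $m_j\geq1$, let
\begin{align*}
P_jX&:=\{\mathbf u:\text{at least one $j$-child of $\mathbf u$ lies in }X\},\\
F_jX&:=\{\mathbf u:\text{all $b$ of the $j$-children of $\mathbf u$ lie in }X\}.
\end{align*}
\end{defn}

Both sets are contained in $\Gamma_X$. Their level is obtained from
$\mathbf m$ by lowering $m_j$ by one. We write $P_j^s$ for $s$ applications of
$P_j$, with $P_j^0X=X$.

\begin{lem}\label{Lem: one}
Let $q\geq1$, and let $X$ be a set at level $\mathbf m$ with $m_j\geq q$. Then
at least one of the following holds.
\begin{enumerate}[(i)]
\item $\rho(F_jP_j^sX)\geq\frac12\rho(X)$ for some $0\leq s<q$.
\item $\rho(P_j^qX)\geq\frac12\theta^{-q}\rho(X)$.
\end{enumerate}
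\end{lem}

\begin{proof}
A vertex of $P_jX$ has at most $b-1$ of its $j$-children in $X$, unless it
belongs to $F_jX$, in which case it has $b$. Hence
$\labs X\leq(b-1)\labs{P_jX}+\labs{F_jX}$, that is,
\begin{equation}\label{eq: one step}
\rho(X)\leq\theta\,\rho(P_jX)+(1-\theta)\,\rho(F_jX).
\end{equation}
Applying this in turn to $X,P_jX,\ldots,P_j^{q-1}X$ gives
\[\rho(X)\leq\theta^q\rho(P_j^qX)
+\sum_{s=0}^{q-1}(1-\theta)\theta^s\rho(F_jP_j^sX).\]
If (ii) fails, then the sum is at least $\frac12\rho(X)$. Its coefficients
$(1-\theta)\theta^s$ add up to less than $1$, so (i) holds.
\end{proof}

\section{Splittings within a block}
We now use Lemma~\ref{Lem: one} once in each coordinate. For a set $X$ of
vertices, let $\Split(X)$ be the set of vertices all of whose diagonal
children lie in $\Gamma_X$. For $q\geq1$ and $t\geq0$, the $t$th \emph{block}
is the set of levels
\[B_t:=qt\mathbf 1+\{0,\ldots,q-1\}^d.\]

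\begin{lem}\label{Lem: block}
Let $X$ be a set at a level whose coordinates are all at least $q(t+1)$. Then
there is a set $Y\subset\Gamma_X$, at some level in $B_t$, for which at least
one of the following holds.
\begin{enumerate}[(i)]
\item $Y\subset\Split(X)$ and $\rho(Y)\geq2^{-d}\rho(X)$.
\item $\rho(Y)\geq2^{-d}\theta^{-q}\rho(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z_0$ be the set of ancestors of $X$ at level $q(t+1)\mathbf 1$. All
vertices at that level have equally many descendants at the level of $X$, so
$\rho(Z_0)\geq\rho(X)$. For $j=1,\ldots,d$, apply Lemma~\ref{Lem: one} to
$Z_{j-1}$ in coordinate $j$. Put $Z_j:=F_jP_j^sZ_{j-1}$ if its first
alternative holds, with the $s$ given there, and $Z_j:=P_j^qZ_{j-1}$
otherwise. Take $Y:=Z_d\subset\Gamma_X$.

Step $j$ changes only the $j$th coordinate of the level, and lowers it by
between $1$ and $q$. The level of $Y$ therefore lies in $B_t$. Each step
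multiplies the density by at least $\frac12$, and a step using the second
alternative multiplies it by at least $\frac12\theta^{-q}$. So (ii) holds if
the second alternative is ever used.

Suppose that it is never used. We show by induction on $j$ that
\begin{equation}\label{eq: partial split}
(u_1\epsilon_1,\ldots,u_j\epsilon_j,u_{j+1},\ldots,u_d)\in\Gamma_X
\quad\text{for all }\mathbf u\in Z_j\text{ and }
\epsilon_1,\ldots,\epsilon_j\in\Lambda_b.
\end{equation}
For $j=0$ this says that $Z_0\subset\Gamma_X$. Let $j\geq1$ and
$\mathbf u\in Z_j=F_jP_j^sZ_{j-1}$. Every $j$-child of $\mathbf u$ lies in
$P_j^sZ_{j-1}$, so for each $\epsilon_j$ there is a word $w$ with
\[(u_1,\ldots,u_{j-1},u_j\epsilon_jw,u_{j+1},\ldots,u_d)\in Z_{j-1}.\]
By the inductive hypothesis, appending $\epsilon_1,\ldots,\epsilon_{j-1}$ to
the first $j-1$ coordinates gives a vertex of $\Gamma_X$. Deleting $w$ gives
an ancestor of that vertex, which proves \eqref{eq: partial split}. The case
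$j=d$ says that $Y\subset\Split(X)$, and so (i) holds.
\end{proof}

\section{Arithmetic replicas in products of trees}
It remains to iterate Lemma~\ref{Lem: block}. We state the outcome in terms of
density, which also allows the trees to have different heights.

\begin{thm}[Refined form of Theorem~\ref{Th: main}]\label{Th: refined}
Given $b\geq2$, $d,k\geq1$ and $\eta>0$, the following holds whenever
$n:=\min_jn_j$ is at least $N(b,d,k,\eta)$. If
\[A\subset\partial\Gamma_{\mathbf n}^{(b)}\qquad\text{and}\qquad
\rho(A)\geq\theta^{(1-\eta)n},\]
then $\Gamma_A$ contains an arithmetic replica of $T_k^{(b^d)}$ whose
signature has common difference $Q\mathbf 1$ for some integer $Q\geq1$.
\end{thm}

\begin{proof}
Fix $q=q(b,d,\eta)$ with $\theta^{\eta q/2}\leq2^{-d}$, and put
$L:=\lfloor n/q\rfloor$ and $X_L:=A$. For $t=L-1,\ldots,0$, let $X_t$ be the
set obtained by applying Lemma~\ref{Lem: block} to $X_{t+1}$. It lies at a
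level
\[qt\mathbf 1+\mathbf a_t,\qquad\mathbf a_t\in\{0,\ldots,q-1\}^d,\]
so the construction can continue. Each $X_t$ has positive density, and
$X_t\subset\Gamma_{X_{t'}}$ whenever $t\leq t'$.

Let $G\subset\{0,\ldots,L-1\}$ be the set of $t$ at which alternative (i) of
Lemma~\ref{Lem: block} holds. Multiplying the $L$ density bounds, and using
$2^{-dL}\geq\theta^{\eta qL/2}\geq\theta^{\eta n/2}$, we obtain
\[1\geq\rho(X_0)\geq2^{-dL}\,\theta^{-q(L-\labs G)}\rho(A)
\geq\theta^{\,q\labs G+(n-qL)-\eta n/2}.\]
As $\theta<1$, the last exponent is non-negative. Since $0\leq n-qL<q$, it
follows that
\[\labs G>\frac{\eta L}{2}-1\geq\frac{\eta L}{4}\]
once $L\geq4/\eta$. By the pigeonhole principle, $\mathbf a_t$ takes a single
value $\mathbf a$ for at least $\eta L/(4q^d)$ elements $t\in G$. If $n$ is
large enough, Theorem~\ref{Th: Sz} finds among these elements a progression
\[t_r=t_0+rD\qquad(0\leq r\leq k),\qquad D\geq1.\]

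For $r<k$ we have $X_{t_r}\subset\Split(X_{t_r+1})$ and
$X_{t_r+1}\subset\Gamma_{X_{t_{r+1}}}$. Hence every diagonal child of every
vertex of $X_{t_r}$ has a descendant in $X_{t_{r+1}}$. Identify the alphabet
of $T_k^{(b^d)}$ with $\Lambda_b^d$, and let $\phi$ send the root to any
vertex of $X_{t_0}$. Given $\phi(z)\in X_{t_r}$ for a word $z$ of length
$r<k$, choose for each $\bm\epsilon\in\Lambda_b^d$ a descendant
$\phi(z\bm\epsilon)\in X_{t_{r+1}}$ of $\phi(z)\bm\epsilon$. The image of
$\phi$ is a replica in $\Gamma_A$ with signature
\[(qt_0\mathbf 1+\mathbf a)+r\,qD\,\mathbf 1\qquad(0\leq r\leq k),\]
and we take $Q:=qD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th: main}]
We have $\theta=b^{\acrit-d}$. So if $\labs A\geq b^{\alpha n}$, then
\[\rho(A)\geq b^{(\alpha-d)n}=\theta^{(1-\eta)n},\qquad\text{where}\qquad
\eta:=\frac{\alpha-\acrit}{d-\acrit}>0,\]
and Theorem~\ref{Th: refined} applies.
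\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor: dim}]
Choose $\alpha$ strictly between $\acrit$ and the upper Minkowski dimension of
$E$. For infinitely many $n$, the set $A$ of $b$-adic cubes of side $b^{-n}$
that meet $E$ has at least $b^{\alpha n}$ elements. Every box in $\Gamma_A$
meets $E$, so Theorem~\ref{Th: main} gives the required replica.
\end{proof}

\begin{rema}[Sharpness, and the need for Szemer\'edi's theorem]
\label{Rem: sharp}
For $S\subset\{0,\ldots,n-1\}$, let $A_S$ be the set of leaves of
$\Gamma_{n\mathbf 1}^{(b)}$ whose first coordinate
$\lambda_0\cdots\lambda_{n-1}$ satisfies $\lambda_i\neq b-1$ for all
$i\notin S$. Then
\[\labs{A_S}=b^{dn}\theta^{n-\labs S}=b^{\acrit n+(d-\acrit)\labs S},\]
and every $\mathbf u\in\Split(A_S)$ has $\labs{u_1}\in S$. Taking
$S=\emptyset$ gives the example from \cite{FS} of $b^{\acrit n}$ leaves with
no splitting, so Theorem~\ref{Th: main} fails at $\alpha=\acrit$.

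If instead $\labs S\geq\delta n$, then for large $n$ Theorem~\ref{Th: main}
applies to $A_S$ with $\alpha=\acrit+(d-\acrit)\delta$. The non-leaf vertices
of the resulting replica lie in $\Split(A_S)$, so the first coordinates of
their levels form a $k$-term progression in $S$. Thus, for any fixed $b$ and
$d$, Theorem~\ref{Th: main} implies Theorem~\ref{Th: Sz}.
\end{rema}

\begin{thebibliography}{9}

\bibitem{ARS}
R.~P. Anstee, L.~R\'onyai and A.~Sali, \emph{Shattering news},
Graphs Combin. \textbf{18} (2002), 59--73.

\bibitem{BF}
K.~Bulinski and A.~Fish, \emph{Arithmetic subtrees in large subsets of
products of trees}, arXiv:2111.01452 (2021).

\bibitem{FS}
A.~Fish and S.~Skinner, \emph{Ramsey theory for product trees},
arXiv:2609.28898 (2026).

\bibitem{FW}
H.~Furstenberg and B.~Weiss, \emph{Markov processes and Ramsey theory for
trees}, Combin. Probab. Comput. \textbf{12} (2003), 547--563.

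\bibitem{PST}
J.~Pach, J.~Solymosi and G.~Tardos, \emph{Remarks on a Ramsey theory for
trees}, Combinatorica \textbf{32} (2012), 473--482.

\bibitem{Ro}
K.~F. Roth, \emph{On certain sets of integers},
J. London Math. Soc. \textbf{28} (1953), 104--109.

\bibitem{Sa}
N.~Sauer, \emph{On the density of families of sets},
J. Combin. Theory Ser. A \textbf{13} (1972), 145--147.

\bibitem{Sh}
S.~Shelah, \emph{A combinatorial problem; stability and order for models and
theories in infinitary languages},
Pacific J. Math. \textbf{41} (1972), 247--261.

\bibitem{Sz}
E.~Szemer\'edi, \emph{On sets of integers containing no $k$ elements in
arithmetic progression}, Acta Arith. \textbf{27} (1975), 199--245.

\end{thebibliography}

\end{document}
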